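\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cla}{Claim}

\title{Perfect matchings in planar graphs:\\
short proofs for girth five and minimum degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\Phi(G)$ for the number of perfect matchings in a graph $G$.
Goedgebeur et al.\ asked whether $\Phi$ can take one positive value on
infinitely many planar 3-connected graphs of girth five, and whether it can
do so on infinitely many planar 3-connected graphs of minimum degree five.
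Dai recently showed that the answers are yes and no, respectively.

We give short proofs of both results, in stronger forms. First, for all even
$n\ge132$ we describe planar 3-connected graphs of order $n$ and girth five
that have the same positive number of perfect matchings. Second, we prove that
$\Phi(G)\ge2^{\lceil(|V(G)|+14)/10\rceil}$ whenever $G$ is planar, has a
perfect matching and has minimum degree at least five. This bound needs no
connectivity assumption.
\end{abstract}

\section{Introduction}

Graphs are finite and, unless they arise as duals or contractions, are assumed
to be simple. Our general references are Bondy and Murty~\cite{BM} and
Lov\'asz and Plummer~\cite{LP}. We write $\Phi(G)$ for the number of perfect
matchings of $G$ and $\delta(G)$ for its minimum degree, and we call $G$
\emph{matchable} when $\Phi(G)\ge1$. The graph without vertices is
\emph{empty}; it has exactly one perfect matching. For $S\subseteq V(G)$, the
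subgraph induced by $S$ is $G[S]$, and $G-S=G[V(G)\setminus S]$. A component
with an odd number of vertices is \emph{odd}.

Bridgeless cubic graphs have exponentially many perfect matchings, by theorems
of Chudnovsky and Seymour~\cite{CS} for planar graphs and of Esperet,
Kardo\v{s}, King, Kr\'al' and Norine~\cite{EKKKN} in general. Planarity and
3-connectivity alone force no growth. Goedgebeur, Jooken, Van den Eede and
Zamfirescu~\cite{GJVZ} find planar 3-connected graphs of every even order
$n\ge10$ with only twelve perfect matchings, and Chen, Dai and Lu~\cite{CDL}
show that twelve is the least positive number possible for $n\ge40$. Problem~1
of~\cite{GJVZ} asks for an infinite family of planar 3-connected graphs of
girth five on which $\Phi$ is a positive constant. Dai~\cite[Theorem~1]{Dai}
solves it with graphs of all even orders $n\ge196$. A simpler construction
covers these orders and some smaller ones.

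\begin{The}\label{thm:main}
For some integer $c\ge1$ and all even $n\ge132$, there is a planar 3-connected
graph of order $n$ and girth five that has exactly $c$ perfect matchings.
\end{The}

For Theorem~\ref{thm:main}, we close both ends of a thin tube with copies of a
fixed graph $B$. The plan of attaching a graph with a unique perfect matching
by edges that no perfect matching can use comes from~\cite{GJVZ}, where
Theorem~2(iv) also has a fixed graph at each end. Our $B$ is a smaller version
of Dai's, which is a prism with dodecahedra spliced in. The simplification is
in the part that grows. Dai takes it from a spiral family of fullerenes of
Yang, Zhang and Lin~\cite{YZL}, given by edge lists, and relies on that work
for planarity, girth and connectivity. Our tube is also a spiral, but it is
defined by one rule, from which these properties follow directly.

In the same paper, Goedgebeur et al.\ exhibit infinitely many planar
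3-connected graphs of minimum degree four with $768$ perfect matchings, and
they leave minimum degree five open~\cite[Section~5]{GJVZ}.
Dai~\cite[Theorem~2]{Dai} proves that a matchable planar 3-connected graph $G$
with $\delta(G)\ge5$ satisfies $\Phi(G)\ge2^{\lceil(|V(G)|+20)/22\rceil}$. The
next theorem implies this, since $(n+14)/10\ge(n+20)/22$ for all $n\ge0$.

\begin{The}\label{thm:degree-five}
Every matchable planar graph $G$ with $\delta(G)\ge5$ satisfies
\[
\Phi(G)\ge2^{\lceil(|V(G)|+14)/10\rceil}.
\]
\end{The}

\begin{Cor}\label{cor:finite}
Given an integer $c\ge1$, the matchable planar graphs with minimum degree at
least five and at most $c$ perfect matchings fall into finitely many
isomorphism classes.
\end{Cor}

For Theorem~\ref{thm:degree-five}, we begin as in~\cite{Dai}: we delete a small
set $W$ of vertices so that one perfect matching remains, and we bound $|V(G)|$
in terms of $|W|$ using Kotzig's bridge theorem. Dai obtains the bound by an
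induction on plane graphs with marked faces, which triangulates faces, splits
vertices and re-establishes 3-connectivity at each step. We replace that
induction by Lemma~\ref{lem:sparse}, a statement about arbitrary graphs with a
unique perfect matching. Planarity is then needed only to count the edges of
one bipartite graph.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:girth}, and
Theorem~\ref{thm:degree-five} and Corollary~\ref{cor:finite} in
Section~\ref{sec:degree}. No result of~\cite{Dai} or~\cite{GJVZ} is assumed.
Apart from textbook facts, we quote only the theorems of Petersen and Kotzig.

\section{Planar 3-connected graphs of girth five}\label{sec:girth}

\subsection{The construction of \texorpdfstring{$B$}{B}}

We need one classical result.

\begin{Lem}[Petersen~\cite{Pet}]\label{lem:petersen}
A cubic graph without bridges is matchable.
\end{Lem}

Let $D$ be the dodecahedron with one vertex removed. It has $19$ vertices and
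girth five. Its three vertices of degree two lie on a common face. They are
pairwise at distance at least three in $D$, because the dodecahedron has girth
five.

Let $H$ be the hexagonal prism, with vertices $a_i,b_i$ and edges $a_ia_{i+1}$,
$b_ib_{i+1}$, $a_ib_i$ for $i\in\mathbb Z_6$. For $i=1,3,5$, replace $a_i$ by a
copy $D_i$ of $D$, attaching the three edges formerly at $a_i$ to the three
vertices of degree two in $D_i$ without crossings. The result is a cubic plane
graph $B$ of order $9+3\cdot19=66$. We call $a_0,a_2,a_4$ its \emph{terminals};
they lie on a common face. Put $X=\{a_0,a_2,a_4,b_1,b_3,b_5\}$.

\begin{Lem}\label{lem:B}
The graph $B$ has the following properties.
\begin{enumerate}[(i)]
\item It is 3-connected and matchable.
\item It has girth five, and its terminals are pairwise at distance at least
three.
\item The graph $B-X$ has $|X|=6$ odd components.
\end{enumerate}
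\end{Lem}

\begin{proof}
(i) The dual of $H$ is the hexagonal bipyramid. In the dual, replacing a vertex
by $D$ amounts to pasting an icosahedron into the corresponding triangular
face, which creates no loop and no parallel edges. Thus the dual of $B$ has no
cycle of length one or two, and so $B$ is 3-edge-connected. Being cubic, it is
3-connected. Lemma~\ref{lem:petersen} gives a perfect matching.

(ii) Each $D_i$ has girth five. A cycle that enters and leaves some $D_i$ uses
at least three edges inside $D_i$ and two outside. The only cycle that avoids
every $D_i$ is the hexagon $b_0b_1\cdots b_5b_0$. Finally, no two terminals are
adjacent or have a common neighbor.

(iii) The components are $D_1,D_3,D_5$ and the single vertices $b_0,b_2,b_4$.
\end{proof}

\subsection{The construction of \texorpdfstring{$T_m$ and $G_m$}{T(m) and G(m)}}

For an integer $m\ge0$, let $T_m$ be the bipartite graph with parts
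$\{x_{-2},x_{-1},\ldots,x_m\}$ and $\{y_1,y_2,\ldots,y_{m+3}\}$ in which
\[
x_iy_j\in E(T_m)\quad\text{if and only if}\quad j-i\in\{0,1,3\}.
\]
For $r\in\{-2,-1,0\}$, the vertices with index congruent to $r$ modulo $3$
induce a path $P_r=x_r\,y_{r+3}\,x_{r+3}\,y_{r+6}\cdots$, which ends in
$\{y_{m+1},y_{m+2},y_{m+3}\}$. These three paths partition $V(T_m)$. The
remaining edges are the \emph{rungs} $x_iy_{i+1}$, where $0\le i\le m$. Each
rung joins two different paths, and each inner vertex of a path lies on a rung;
see Figure~\ref{fig:tube}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=1.1cm,
  v/.style={circle,draw,fill=white,inner sep=1.6pt},
  every label/.style={font=\small}]
\foreach \r in {0,1,2,3} {\draw (0,\r)--(11,\r);}
\foreach \a/\r in {0/0,2/1,4/2,6/0,8/1,10/2} {\draw (\a,\r)--++(1,1);}
\foreach \a/\r in {5/0,1/1,7/1,3/2,9/2,5/3}
  {\draw[line width=2pt] (\a,\r)--++(1,0);}
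\foreach \a/\r/\k in {0/0/0,6/0/3,0/1/-2,2/1/1,8/1/4,0/2/-1,4/2/2,10/2/5,0/3/0,6/3/3}
  {\node[v,label=below:{$x_{\k}$}] at (\a,\r) {};}
\foreach \a/\r/\k in {5/0/3,11/0/6,1/1/1,7/1/4,11/1/7,3/2/2,9/2/5,11/2/8,5/3/3,11/3/6}
  {\node[v,fill=black,label=above:{$y_{\k}$}] at (\a,\r) {};}
\end{tikzpicture}
\caption{The graph $T_5$ on a cylinder. The top and bottom rows both show
$P_0$ and are to be identified. The edges $x_iy_i$ are thick.}
\label{fig:tube}
\end{figure}

Take two disjoint copies $B$ and $B'$ of the graph in Lemma~\ref{lem:B}. Form
$G_m$ from $B$, $T_m$ and $B'$ by identifying the terminals of $B$ with
$x_{-2},x_{-1},x_0$ and the terminals of $B'$ with $y_{m+1},y_{m+2},y_{m+3}$.
Then $|V(G_m)|=132+2m$.

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of Theorem 1}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=(n-132)/2$. We check that $G_m$ has the required properties.

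\begin{Cla}
$G_m$ is planar and has girth five.
\end{Cla}

Draw the three paths along three lines parallel to the axis of the cylinder
$S^1\times[0,2m+1]$. Put the terminals of $B$ at level $0$ and those of $B'$ at
level $2m+1$. For $1\le i\le m$, put $y_i$ at level $2i-1$ and $x_i$ at level
$2i$. The rung $x_iy_{i+1}$ runs between two neighboring lines from level $2i$
to level $2i+1$, so there are no crossings. Since the terminals lie on a common
face, $B$ can be drawn in a disc with its terminals on the boundary, in either
cyclic order; the same holds for $B'$. Closing the cylinder with these two
discs gives a drawing of $G_m$ on the sphere.

The six differences of distinct elements of $\{0,1,3\}$ are distinct, so two
vertices $x_i,x_k$ have at most one common neighbor in $T_m$. Hence the
bipartite graph $T_m$ has no cycle of length less than six. Both $B$ and $B'$
have girth five. A cycle contained in none of these three graphs uses an edge
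of $B$ or $B'$, say of $B$. It then contains a path in $B$ between two
terminals and at least two edges outside $B$. By Lemma~\ref{lem:B}(ii), its
length is at least five.

\begin{Cla}
$G_m$ is 3-connected.
\end{Cla}

Delete a set $S$ of at most two vertices. What remains of $B$ is connected, as
is what remains of $B'$, and some $P_r$ avoids $S$. Thus one component $K$ of
$G_m-S$ contains both remainders, and it contains every $P_r$ that avoids $S$.
Any other vertex $v\notin S$ is an inner vertex of one of the three paths. If
one of the two subpaths from $v$ to the ends of this path avoids $S$, then
$v\in V(K)$. If not, then all of $S$ lies on this path, and the rung at $v$
leads to a path that avoids $S$. Again $v\in V(K)$.

\begin{Cla}
$\Phi(G_m)=\Phi(B)^2$.
\end{Cla}

Let $M$ be a perfect matching of $G_m$. Since $X$ contains the terminals of
$B$, the six odd components of $B-X$ are also components of $G_m-X$. Each of
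them sends an edge of $M$ to $X$, and these edges cover all six vertices of
$X$. So $M$ contains a perfect matching of $B$, and likewise one of $B'$. The
rest of $M$ matches $y_1,\ldots,y_m$ with $x_1,\ldots,x_m$. As $y_i$ has no
neighbor $x_k$ with $k>i$, induction on $i$ shows that $x_iy_i\in M$ for
$1\le i\le m$. Conversely, these $m$ edges together with any perfect matchings
of $B$ and $B'$ form a perfect matching of $G_m$.

\medskip
The theorem follows with $c=\Phi(B)^2$, which is positive by
Lemma~\ref{lem:B}(i).
\end{proof}

\section{Planar graphs of minimum degree five}\label{sec:degree}

\subsection{Reduction to a unique perfect matching}

The first step is the halving argument used in~\cite[Section~3.1]{Dai}.

\begin{Lem}\label{lem:halving}
For every matchable graph $G$, there are an integer $k\ge0$ and a set $W$ of
$2k$ vertices such that $\Phi(G-W)=1$ and $\Phi(G)\ge2^k$.
\end{Lem}

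\begin{proof}
If $\Phi(G)\ge2$, two perfect matchings cover some vertex by different edges.
No perfect matching contains both edges, so one of them, say $uv$, satisfies
$1\le\Phi(G-\{u,v\})\le\Phi(G)/2$. Delete $u$ and $v$, and repeat until one
perfect matching is left. Let $k$ be the number of steps and $W$ the set of
deleted vertices.
\end{proof}

\subsection{An order bound for planar graphs}

\begin{Lem}[Kotzig~\cite{Kot}; see also~\cite{Nen}]\label{lem:kotzig}
If $M$ is the only perfect matching of a nonempty graph, then $M$ contains a
bridge of that graph.
\end{Lem}

The usual statement concerns connected graphs; the form above follows by
passing to a component. Repeatedly deleting the ends of such a bridge is a
standard way to decompose a graph with a unique perfect matching
(see~\cite{GKT,Ngu}), and Dai's induction follows it too. We collect the
vertices at which this recursion stops.

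\begin{Lem}\label{lem:sparse}
Let $M$ be the only perfect matching of a nonempty graph $I$. Then there is a
set $L\subseteq V(I)$ with $|L|\ge|M|+1$ such that
\begin{enumerate}[(a)]
\item every edge of $I$ with both ends in $L$ belongs to $M$, and
\item no vertex of $L$ is adjacent to both ends of an edge of $M$.
\end{enumerate}
\end{Lem}

\begin{proof}
We argue by induction on $|M|$. By Lemma~\ref{lem:kotzig}, there are an edge
$uv\in M$ and a partition of $V(I)$ into sets $A_u\ni u$ and $A_v\ni v$ such
that $uv$ is the only edge between them. For $w\in\{u,v\}$, put
$I_w=I[A_w\setminus\{w\}]$ and $M_w=M\cap E(I_w)$. Then $M_w$ is a perfect
matching of $I_w$, and it is the only one, since another could replace it
in $M$.

If $I_w$ is empty, put $L_w=\{w\}$. Otherwise, let $L_w\subseteq V(I_w)$ be
given by induction. In both cases $|L_w|\ge|M_w|+1$, so the set
$L=L_u\cup L_v$ satisfies
\[
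|L|\ge|M_u|+|M_v|+2=|M|+1.
\]
An edge with both ends in $L$ is either $uv$ or an edge of some $I_w$ with both
ends in $L_w$. This gives~(a). For~(b), let $z\in L_w$. If $z=w$, then $z$ has
only one neighbor in $I$. If $z\ne w$, then all neighbors of $z$ lie in $A_w$.
An edge of $M$ with both ends adjacent to $z$ would then belong to $M_w$,
contrary to the choice of $L_w$.
\end{proof}

Recall that, by Euler's formula, a simple bipartite planar graph on $p\ge3$
vertices has at most $2p-4$ edges.

\begin{Pro}\label{pro:order}
If $G$ is planar, $\delta(G)\ge5$, and $W\subseteq V(G)$ satisfies
$\Phi(G-W)=1$, then $|V(G)|\le5|W|-14$.
\end{Pro}

\begin{proof}
If $W=V(G)$, the inequality holds because $|W|\ge6$. Otherwise, let $M$ be the
perfect matching of $I=G-W$, and take $L$ from Lemma~\ref{lem:sparse}.

In $G$, subdivide each edge $e\in M$ by a new vertex $s_e$, and contract into
$s_e$ each end of $e$ that is not in $L$. Then delete all edges that have no
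end in $L$. The resulting graph $J$ is planar, and its vertex set is the
disjoint union of $L$, $W$ and $\{s_e:e\in M\}$.

Let $z\in L$, and let $e$ be the edge of $M$ at $z$. In $J$, the edge $e$ has
become $zs_e$, and the edges from $z$ to $W$ are unchanged. Any other edge
$zz'$ of $G$ has $z'\in V(I)\setminus L$ by~(a), so it has become $zs_f$, where
$f\ne e$ is the edge of $M$ at $z'$. By~(b), different vertices $z'$ give
different edges $f$. Thus $J$ is simple and bipartite, $L$ is one of its parts,
and each vertex of $L$ has degree at least five in $J$. Therefore
\[
5|L|\le|E(J)|\le2\bigl(|L|+|M|+|W|\bigr)-4.
\]
Since $|L|\ge|M|+1$, we obtain $3(|M|+1)\le2|M|+2|W|-4$, that is,
$|M|\le2|W|-7$. Hence $|V(G)|=2|M|+|W|\le5|W|-14$.
\end{proof}

\subsection{\texorpdfstring{Proofs of Theorem~\ref{thm:degree-five} and
Corollary~\ref{cor:finite}}{Proofs of Theorem 2 and Corollary 3}}

\begin{proof}[Proof of Theorem~\ref{thm:degree-five}]
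Take $k$ and $W$ from Lemma~\ref{lem:halving}. As $|W|=2k$,
Proposition~\ref{pro:order} gives $|V(G)|\le10k-14$. So the integer $k$ is at
least $\lceil(|V(G)|+14)/10\rceil$, and $\Phi(G)\ge2^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By Theorem~\ref{thm:degree-five}, each of these graphs has at most
$10\log_2c-14$ vertices.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BM} J. A. Bondy and U. S. R. Murty, \emph{Graph Theory}, Springer,
2008.

\bibitem{CDL} W. Chen, X. Dai and F. Lu, The number of perfect matchings in
3-connected planar graphs, arXiv:2607.17309, 2026.

\bibitem{CS} M. Chudnovsky and P. Seymour, Perfect matchings in planar cubic
graphs, \emph{Combinatorica} 32 (2012), 403--424.

\bibitem{Dai} X. Dai, Perfect matchings in planar 3-connected graphs: girth
five and minimum degree five, arXiv:2610.16648, 2026.

\bibitem{EKKKN} L. Esperet, F. Kardo\v{s}, A. D. King, D. Kr\'al' and
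S. Norine, Exponentially many perfect matchings in cubic graphs,
\emph{Adv. Math.} 227 (2011), 1646--1664.

\bibitem{GKT} H. N. Gabow, H. Kaplan and R. E. Tarjan, Unique maximum matching
algorithms, \emph{J. Algorithms} 40 (2001), 159--183.

\bibitem{GJVZ} J. Goedgebeur, J. Jooken, T. Van den Eede and C. T. Zamfirescu,
On the number of perfect matchings in planar graphs, arXiv:2606.22253, 2026.

\bibitem{Kot} A. Kotzig, On the theory of finite graphs with a linear
factor~II, \emph{Mat.-Fyz. \v{C}asopis Slovensk. Akad. Vied} 9 (1959),
136--159.

\bibitem{LP} L. Lov\'asz and M. D. Plummer, \emph{Matching Theory},
North-Holland, 1986.

\bibitem{Nen} G. Nenashev, A short proof of Kotzig's theorem, arXiv:1402.0949,
2014.

\bibitem{Ngu} L. T. D. Nguyen, Constrained path-finding and structure from
acyclicity, arXiv:1901.07028, 2019.

\bibitem{Pet} J. Petersen, Die Theorie der regul\"aren graphs,
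\emph{Acta Math.} 15 (1891), 193--220.

\bibitem{YZL} Q. Yang, H. Zhang and Y. Lin, On the anti-forcing number of
fullerene graphs, arXiv:1503.01900, 2015.
\end{thebibliography}

\end{document}
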